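\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\defn}[1]{{\color{blue}\itshape #1}}

\title[On the $f$-vectors of flow polytopes for arbitrary graphs and netflows]{On the $f$-vectors of flow polytopes\\ for arbitrary graphs and netflows}
\author{Claude}
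\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dugan computed the $f$-vector of the flow polytope of the complete graph $K_{n+1}$ when only the last vertex has negative netflow, and asked about other graphs and other netflows. We give an explicit formula for every directed graph and every netflow vector, and extend it to flags of faces. The formula depends on a chosen set of terminal vertices. One extreme choice gives Dugan's theorem term by term, and the other gives the point counts of Reineke (2003, 2006) and Mozgovoy--Reineke (2009) for toric quiver moduli. For $K_{n+1}$ with $r$ negative netflows and total flow $A$, it yields the $f$-vector in $(n+1)^{O(r)}A^{r-1}$ operations. This is essentially optimal, even for the number of vertices: the problem is $\#\mathrm P$-hard for $r=2$, and the Exponential Time Hypothesis excludes an exponent $o(r)$. We also give the bijective proof asked for by Andresen--Kjeldsen (1976) and by Dugan of an identity for the faces of the Chan--Robbins--Yuen polytope.
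\end{abstract}

\maketitle

\section{Introduction}

The flow polytope $\F_G(\ba)$ consists of the non-negative flows on a directed graph $G=(V,E)$ having netflow $a_v$ at each vertex $v$. Two well-known examples come from the transitively directed complete graph $K_{n+1}$. The netflow $(1,0,\ldots,0,-1)$ gives the Chan--Robbins--Yuen polytope $CRY_n$ \cite{CRY}. The netflow $(1,\ldots,1,-n)$ gives the Tesler polytope, which M\'esz\'aros--Morales--Rhoades \cite{MMR} showed to have the face lattice of a product of simplices.

Dugan \cite{Dugan} found the $f$-vector of $\F_{K_{n+1}}(\ba)$ whenever $a_1,\ldots,a_n\ge 0$, as an alternating sum over compositions. In \cite[Section 6.3]{Dugan} he asked for extensions to the partition graphs of M\'esz\'aros--Simpson--Wellner \cite{MSW}, to arbitrary graphs, and to netflows with negative entries. The last of these changes the problem. With a single negative entry, one can tell whether a subgraph supports a flow by inspecting one vertex at a time. With several, the answer depends on the subset sums of $\ba$, and the support may have several nontrivial components.

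In this paper we remove both the hypothesis on the graph and the hypothesis on the netflow. Let $f_G(\ba;x)$ be the sum of $x^{\dim F}$ over the nonempty faces $F$ of $\F_G(\ba)$, and put $q=x+1$. For $S\subseteq V$, let $\ba(S)=\sum_{v\in S}a_v$, and let $d_v(S)$ be the number of edges from $v$ to $S$.

A set $T\subseteq V$ is a \defn{terminal set} if it contains every vertex of negative netflow and meets every directed cycle. For acyclic $G$ one may simply take the vertices of negative netflow. Put $Z=\{v\notin T: a_v=0\}$. A \defn{stack} is a nonempty sequence $\sigma=(L_1,\ldots,L_k)$ of disjoint subsets of $V$, called \defn{layers}, such that each layer meets $T$ and
\[
\ba(L_1\cup\cdots\cup L_i)\le 0\quad\text{for all } i,\text{ with equality for } i=k.
\]
Write $V(\sigma)=L_1\cup\cdots\cup L_k$. A \defn{layering} is an unordered set $\Lambda$ of vertex-disjoint stacks that covers every vertex outside $Z$. Let $m(\Lambda)$ be its number of stacks and $\ell(\Lambda)$ its total number of layers. The \defn{weight} of a vertex $v$ is
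\begin{equation}\label{eq:weights}
w_v(\Lambda)=
\begin{cases}
q^{d_v(L_i\cup\cdots\cup L_k)} & \text{if } v\in L_i\cap T,\\[2pt]
q^{d_v(L_i\cup\cdots\cup L_k)}-q^{d_v(L_{i+1}\cup\cdots\cup L_k)} & \text{if } v\in L_i\setminus T,\\[2pt]
x-\sum_{\sigma\in\Lambda}\bigl(q^{d_v(V(\sigma))}-1\bigr) & \text{if $v$ is not covered by $\Lambda$},
\end{cases}
\end{equation}
where in the first two lines $(L_1,\ldots,L_k)$ is the stack containing $v$.

\begin{restatable*}{Thm}{MainResult}\label{thm:main}
For every directed graph $G=(V,E)$, every netflow vector $\ba$ and every terminal set $T$,
\[
f_G(\ba;x)=\frac{1}{x^{|V|}}\sum_{\Lambda}(-1)^{\ell(\Lambda)-m(\Lambda)}\;x(x+1)\cdots(x+m(\Lambda)-1)\prod_{v\in V}w_v(\Lambda),
\]
where the sum runs over all layerings.
\end{restatable*}

For $G=K_{n+1}$ and $T=\{n+1\}$, the layerings are Dugan's compositions and the summands are his summands (Remark~\ref{rem:dugan}). In Theorem~\ref{thm:flags} we extend the formula to the entire flag $f$-vector.

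The other closest earlier work concerns quiver moduli. Reineke \cite{Rei03,Rei06} gave a recursion for the number of absolutely stable representations of a quiver over a finite field, and Mozgovoy--Reineke \cite{MR} recast it as an identity of twisted power series. In dimension vector $(1,\ldots,1)$, the supports of stable representations are the connected spanning supports of flows. These results therefore determine $f_G(\ba;x)$, and the extreme case $T=V$ of Theorem~\ref{thm:main} is an unwound form of them, for which we claim no novelty. However, those recursions run through all subsets of $V$, so they take exponential time already for $CRY_n$. The new feature of Theorem~\ref{thm:main} is that $T$ may be small, and no layering has more than $|T|$ layers. This gives part (a) of the next theorem. Parts (b) and (c) show that no formula for the complete graph can be evaluated substantially faster.

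\begin{restatable*}{Thm}{Complexity}\label{thm:complexity}
Let $\ba\in\ZZ^{n+1}$ be a nonzero netflow vector with $r$ negative entries, and let $A$ be the sum of its positive entries.
\begin{enumerate}
\item[(a)] The $f$-vector of $\F_{K_{n+1}}(\ba)$ can be computed with $(n+1)^{O(r)}A^{r-1}$ arithmetic operations on integers of $O(n^2+\log A)$ bits. For fixed $r$ and $k$, the chains of $k$ faces can be counted according to their dimensions in time polynomial in $n$ and $A$.
\item[(b)] For $r=2$ and $\ba$ written in binary, counting the vertices of $\F_{K_{n+1}}(\ba)$ is $\#\mathrm P$-hard.
\item[(c)] Assuming the Exponential Time Hypothesis, the vertices of $\F_{K_{n+1}}(\ba)$ cannot be counted in time $g(r)\,(n+A)^{o(r)}$ for any function $g$.
\end{enumerate}
\end{restatable*}

Vertex counting for general polytopes has long been known to be hard, through knapsack-type encodings (see Dyer \cite{Dyer}). On the positive side, Pak \cite{Pak} found an efficient recurrence for the $f$-vectors of one family of transportation polytopes. Our reductions are read off from Theorem~\ref{thm:main}, and part (c) relies on a recent lower bound for bin packing by Bringmann--D\"urr--W\k{e}grzycki \cite{BDW}.

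Lastly, we answer the question in \cite[Section 6.2]{Dugan}. Call a face \defn{primitive} if its support is connected and spanning, and let $f^{(n)}$ and $\widetilde f^{(n)}$ count the nonempty faces and the primitive faces of $CRY_n$ by dimension. The identity below was proved algebraically by Andresen--Kjeldsen \cite{AK} for $x=1$ and by Dugan in general. Both papers ask for a bijection.

\begin{restatable*}{Thm}{Bijection}\label{thm:bijection}
For $n\ge2$ there is an explicit bijection from the faces $F$ of $CRY_n$, the empty face included, to the pairs $(F',S)$ with $F'$ a primitive face of $CRY_{n-1}$ and $S\subseteq[n]$, such that $\dim F+1=\dim F'+|S|$. In particular,
\[
1+xf^{(n)}(x)=(1+x)^n\,\widetilde f^{(n-1)}(x).
\]
\end{restatable*}

Section~\ref{sec:background} fixes notation and collects standard facts. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its version for flags. Section~\ref{sec:special} treats special graphs and netflows and proves Theorem~\ref{thm:bijection}. Section~\ref{sec:complexity} proves Theorem~\ref{thm:complexity}.

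\section{Background}\label{sec:background}

\subsection{Flow polytopes}

Our directed graphs are finite and have no loops. Parallel edges and directed cycles are allowed.

\begin{Def}
A \defn{netflow vector} on $G=(V,E)$ is a vector $\ba\in\RR^V$ with $\ba(V)=0$. A \defn{flow} is a vector $\varphi\in\RR^E_{\ge0}$ whose outflow minus inflow at each vertex $v$ equals $a_v$. The set of flows is $\F_G(\ba)$.
\end{Def}

If $G$ has a directed cycle, then $\F_G(\ba)$ is empty or unbounded. We keep this case because it arises when we contract edges in Section~\ref{sec:flags}.

\subsection{Faces of flow polytopes}

We identify a set $H\subseteq E$ with the spanning subgraph $(V,H)$. Let $c(H)$ be its number of connected components, and let $\beta_1(H)=|H|-|V|+c(H)$. We call $H$ \defn{valid} if it is the support of a flow.

\begin{Thm}[Hille \cite{Hille}]\label{thm:hille}
The map $H\mapsto\{\varphi\in\F_G(\ba):\operatorname{supp}\varphi\subseteq H\}$ is an order isomorphism from the valid subgraphs to the nonempty faces of $\F_G(\ba)$. The face of $H$ has dimension $\beta_1(H)$.
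\end{Thm}

This needs no hypothesis on $G$ or $\ba$. Every face is obtained by setting coordinates to zero, and the points of its relative interior share a support $H$. Its dimension is the nullity of the incidence matrix of $H$, which is $\beta_1(H)$.

Following \cite{Dugan}, the \defn{primitive $f$-polynomial} $\widetilde f_G(\ba;x)$ is the sum of $x^{\beta_1(H)}$ over the valid $H$ with $c(H)=1$.

\subsection{Euler characteristics of cones}

We use three classical facts.
\begin{enumerate}
\item[(E1)] If $X$ is a finite disjoint union of nonempty relatively open convex polyhedra $C_j$, then $\chi(X)=\sum_j(-1)^{\dim C_j}$ does not depend on the decomposition.
\item[(E2)] (Euler's relation.) A closed polyhedral cone $K$ has $\chi(K)=(-1)^{\dim K}$ if it is a linear subspace, and $\chi(K)=0$ otherwise.
\item[(E3)] (Stiemke's lemma.) The cone $\{p:\langle\alpha_j,p\rangle\ge0\text{ for all }j\}$ is a linear subspace if and only if the vectors $\alpha_j$ satisfy a linear relation with all coefficients positive.
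\end{enumerate}

\begin{remark}
\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, $[n]_q=(q^n-1)/(q-1)$, $[n]_q!=[1]_q\cdots[n]_q$ and $y^{\overline m}=y(y+1)\cdots(y+m-1)$. The symbol $\ind{\cdot}$ is $1$ if its argument holds and $0$ otherwise. Our $f$-polynomials omit the empty face, so those of \cite{Dugan} have an extra term $1/x$. Sorting the maps from a $c$-element set to a $t$-element set by their fibers, and then putting $t=-y$, gives
\begin{equation}\label{eq:stirling}
\sum_{\rho}(-1)^{|\rho|}\,y^{\overline{|\rho|}}=(-y)^c,
\end{equation}
where $\rho$ runs over the set partitions of a $c$-element set.
\end{remark}

\section{$f$-polynomials of $\F_G(\ba)$}\label{sec:main}

Fix $G$, $\ba$ and a terminal set $T$. We first find an alternating sum that detects whether one subgraph is valid, and then sum it over all subgraphs.

\subsection{Formulas as sums over chains}

Let $U\subseteq V$, and let $H$ be a set of edges with both ends in $U$. Write $c(U,H)$ for the number of components of the graph $(U,H)$. We say that $H$ is \defn{valid on $U$} if it is the support of a flow with netflow $\ba|_U$. A set $S\subseteq U$ is \defn{closed} if no edge of $H$ goes from $U\setminus S$ to $S$. An \defn{$H$-chain} of length $k$ is a chain of closed sets
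\[
\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_k=U\qquad\text{with }\ba(S_i)\le0\text{ for all }i.
\]
The next lemma is the counterpart for subgraphs of the Hall algebra identities in \cite{Rei03,Rei06}. We give a direct proof.

\begin{Lem}\label{lem:chains}
If $U\ne\emptyset$ and $\ba(U)=0$, then
\[
\sum_{H\text{-chains}}(-1)^{\mathrm{length}}=(-1)^{c(U,H)}\,\ind{H\text{ is valid on }U}.
\]
\end{Lem}

\begin{proof}
We compute in two ways the Euler characteristic of the cone
\[
K=\{p\in\RR^U: p_u\ge p_v\text{ for all }(u,v)\in H,\ \ \langle\ba|_U,p\rangle\le0\}.
\]
By (E3), applied to $-\ba|_U$ and the vectors $e_u-e_v$, the cone $K$ is a subspace exactly when $H$ is valid on $U$. In that case $K$ consists of the vectors that are constant on each component. By (E2), $\chi(K)$ is the right-hand side.

The space $\RR^U$ is the disjoint union, over all chains of subsets $\emptyset=S_0\subsetneq\cdots\subsetneq S_k=U$, of the relatively open $k$-dimensional cones
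\[
C=\Bigl\{\sum_{i=1}^k\lambda_i\mathbf 1_{S_i}:\lambda_1,\ldots,\lambda_{k-1}>0,\ \lambda_k\in\RR\Bigr\},
\]
where $\mathbf 1_S$ is the indicator vector of $S$. If some $S_i$ is not closed, then $C$ misses $K$. Otherwise $C\cap K$ is cut out of $C$ by the inequality $\sum_{i<k}\lambda_i\ba(S_i)\le0$, and there are three cases.
\begin{itemize}
\item If no $\ba(S_i)$ is positive, then $C\cap K=C$, which contributes $(-1)^k$.
\item If some $\ba(S_i)$ is positive and none is negative, then $C\cap K$ is empty.
\item If both signs occur, then $C\cap K$ is a disjoint union of two relatively open cones of dimensions $k$ and $k-1$, which contributes $0$.
\end{itemize}
By (E1), $\chi(K)$ is the left-hand side.
\end{proof}

We now cancel most of these chains. Call $(U,H)$ \defn{admissible} if every vertex of $U\setminus T$ has an outgoing edge in $H$ and every vertex of $U\cap Z$ has an incoming edge in $H$. We say that $H$ \defn{fits} a stack $(L_1,\ldots,L_k)$ with vertex set $U$ if
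\begin{enumerate}
\item[(F1)] no edge of $H$ goes from a layer to an earlier layer, and
\item[(F2)] every vertex of $U\setminus T$ has an edge of $H$ going to its own layer.
\end{enumerate}

\begin{Lem}\label{lem:stacks}
If $(U,H)$ is admissible and $U\neq\emptyset$, then
\[
\sum_{\sigma}(-1)^{\text{number of layers of }\sigma}=(-1)^{c(U,H)}\,\ind{H\text{ is valid on }U},
\]
where $\sigma$ runs over the stacks with vertex set $U$ that $H$ fits.
\end{Lem}

\begin{proof}
Both sides vanish if $\ba(U)\ne0$, so let $\ba(U)=0$. For a closed set $S$, let $S^\circ$ be the set of vertices having a directed path in $H$, possibly of length zero, to $S\cap T$. Then $S^\circ$ is a closed subset of $S$ that contains $S\cap T$. Hence $\ba(S^\circ)\le\ba(S)$, and the map $S\mapsto S^\circ$ is monotone and idempotent.

Since $G-T$ is acyclic, admissibility has two consequences. First, following outgoing edges from any vertex leads to $T$, so $U^\circ=U$. Second, if $S\ne\emptyset$ is closed and $\ba(S)\le0$, then $S^\circ\ne\emptyset$. Indeed, otherwise $S$ misses $T$, so $S\subseteq Z$, and following incoming edges backwards produces a directed cycle inside $S$.

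Consider an $H$-chain in which $S_i^\circ\ne S_i$ for some $i$, and take the least such $i$. Then $0<i<k$ and $S_{i-1}\subseteq S_i^\circ\subsetneq S_i$. If $S_{i-1}\ne S_i^\circ$, insert $S_i^\circ$ into the chain. If $S_{i-1}=S_i^\circ$, delete it, which is allowed because it is nonempty. This is a sign-reversing involution. So in Lemma~\ref{lem:chains} we may keep only the chains with $S_i^\circ=S_i$ for all $i$.

Put $L_i=S_i\setminus S_{i-1}$. The sets $S_i$ are all closed exactly when (F1) holds. In that case a path from a vertex of $L_i$ to $S_i\cap T$ stays in $L_i$. So if $S_i^\circ=S_i$ for all $i$, then each layer meets $T$ and (F2) holds. Conversely, (F2) and the acyclicity of $G-T$ give a path from each vertex to a terminal in its own layer, so $S_i^\circ=S_i$ for all $i$. The surviving chains are therefore the stacks that $H$ fits.
\end{proof}

\subsection{Formulas as sums over layerings}

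For a valid $H$, let $W_H$ be obtained from $V$ by removing the vertices of $Z$ that are isolated in $H$. Let $w_v(\Lambda;z)$ be the weight \eqref{eq:weights} with the leading $x$ of the third line replaced by a new variable $z$.

\begin{Lem}\label{lem:refined}
We have
\[
\sum_{H\text{ valid}}x^{|H|}\,y^{c(W_H,H)}\,z^{|V\setminus W_H|}
=\sum_\Lambda(-1)^{\ell(\Lambda)-m(\Lambda)}\,y^{\overline{m(\Lambda)}}\prod_{v\in V}w_v(\Lambda;z).
\]
\end{Lem}

\begin{proof}
If $H$ is valid, then $(W_H,H)$ is admissible by conservation of flow. Conversely, if $(W,H)$ is admissible, $W\supseteq V\setminus Z$, and $H$ is valid, then $W=W_H$. So the left-hand side is
\begin{equation}\label{eq:step0}
\sum_{\substack{(W,H)\text{ admissible}\\ W\supseteq V\setminus Z}}x^{|H|}\,z^{|V\setminus W|}\,y^{c(W,H)}\,\ind{H\text{ is valid}}.
\end{equation}

Say that $H$ fits a layering if every edge of $H$ has both ends in one stack, and the edges within each stack fit that stack. We claim that each pair $(W,H)$ in \eqref{eq:step0} satisfies
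\begin{equation}\label{eq:step1}
y^{c(W,H)}\,\ind{H\text{ is valid}}=\sum_{\substack{\Lambda\text{ covers exactly }W\\ H\text{ fits }\Lambda}}(-1)^{\ell(\Lambda)-m(\Lambda)}\,y^{\overline{m(\Lambda)}}.
\end{equation}
To see this, group the layerings by the partition $\rho$ of $W$ into the vertex sets of their stacks. The blocks of $\rho$ are unions of components of $(W,H)$, and the restriction of $H$ to each block is admissible. Moreover, $H$ is valid exactly when it is valid on every block. By Lemma~\ref{lem:stacks}, applied to each block, the layerings with partition $\rho$ contribute
\[
(-1)^{|\rho|}\,y^{\overline{|\rho|}}\,(-1)^{c(W,H)}\,\ind{H\text{ is valid}}.
\]
Summing over $\rho$ with \eqref{eq:stirling} proves the claim.

Substitute \eqref{eq:step1} into \eqref{eq:step0} and sum over $\Lambda$ first. By (F2), a graph $H$ that fits $\Lambda$ is admissible as soon as every vertex of $W\cap Z$ has an incoming edge. We impose this condition by inclusion--exclusion, as in \cite{Dugan}. Then \eqref{eq:step0} becomes
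\begin{equation}\label{eq:step2}
\sum_\Lambda(-1)^{\ell(\Lambda)-m(\Lambda)}\,y^{\overline{m(\Lambda)}}\,z^{|V\setminus W|}\sum_{D\subseteq W\cap Z}(-1)^{|D|}\sum_{\substack{H\text{ fits }\Lambda\\ \text{no edge of $H$ ends in }D}}x^{|H|},
\end{equation}
where $W$ is the set covered by $\Lambda$.

Deleting $D$ from the layers of $\Lambda$ changes no partial sum of $\ba$ and removes no terminal. It therefore gives a layering $\Lambda'$ with the same $\ell$ and $m$. In the innermost sum of \eqref{eq:step2}, the outgoing edges of different vertices are chosen independently. A vertex covered by $\Lambda'$ contributes the factor $w_v(\Lambda';z)$. A vertex $v\in D$ that was deleted from the $i$th layer of what is now the stack $(L_1,\ldots,L_k)$ of $\Lambda'$ contributes, with its sign, the factor
\begin{equation}\label{eq:step3}
-\bigl(q^{d_v(L_i\cup\cdots\cup L_k)}-q^{d_v(L_{i+1}\cup\cdots\cup L_k)}\bigr).
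\end{equation}

Now fix $\Lambda'$. The pairs $(\Lambda,D)$ that produce it arise from an independent choice at each vertex $v$ not covered by $\Lambda'$. Either $v$ stays outside $W$, with factor $z$, or $v$ joins $D$ and one of the layers, with factor \eqref{eq:step3}. Along a stack $\sigma$, the factors \eqref{eq:step3} telescope to $-(q^{d_v(V(\sigma))}-1)$. The choices at $v$ thus add up to $w_v(\Lambda';z)$, which proves the lemma.
\end{proof}

\MainResult

\begin{proof}
For valid $H$ we have $\beta_1(H)=|H|+c(W_H,H)+|V\setminus W_H|-|V|$. Set $y=z=x$ in Lemma~\ref{lem:refined}, divide by $x^{|V|}$, and apply Theorem~\ref{thm:hille}.
\end{proof}

\begin{Cor}\label{cor:primitive}
If $T\neq\emptyset$, then
\[
\widetilde f_G(\ba;x)=\frac1{x^{|V|-1}}\sum_\Lambda(-1)^{\ell(\Lambda)-m(\Lambda)}\,(m(\Lambda)-1)!\,\prod_{v\in V}w_v(\Lambda;0).
\]
\end{Cor}

\begin{proof}
Take the coefficient of $y^1z^0$ in Lemma~\ref{lem:refined}.
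\end{proof}

\begin{Ex}
Let $G=K_4$, $\ba=(1,1,-1,-1)$ and $T=\{3,4\}$. There are nine layerings. The single layer $1234$ has weight product $x^2q(q+1)(q^2+q+1)$. The six stacks
\[
(3,124),\quad(13,24),\quad(23,14),\quad(4,123),\quad(14,23),\quad(24,13)
\]
have weight products $x^2$ times $q(q+1)$, $q^3$, $q^2$, $q+1$, $q^2$, $q$, and these six factors add up to $(q+1)^3$. The two-stack layerings $\{(13),(24)\}$ and $\{(14),(23)\}$ each have weight product $x^2$. Hence
\[
f_G(\ba;x)=\frac{q(q+1)(q^2+q+1)-(q+1)^3+2q}{x}=5+8x+5x^2+x^3,
\]
the $f$-polynomial of a square pyramid.
\end{Ex}

\subsection{Formulas for flags of faces}\label{sec:flags}

The flag $f$-vector is recorded by the polynomials
\[
\Phi_G(\ba;x_1,\ldots,x_k)=\sum_{\emptyset\ne F_1\subseteq\cdots\subseteq F_k}x_1^{\dim F_1}\prod_{i=2}^kx_i^{\dim F_i-\dim F_{i-1}}.
\]
Let $\pi_0\le\pi_1\le\cdots\le\pi_k$ be set partitions of $V$, each refining the next, where $\pi_0$ is the partition into singletons. For a block $U$ of $\pi_i$, form $G_{i,U}$ from the subgraph induced on $U$ by shrinking each block of $\pi_{i-1}$ to a vertex and deleting loops. Give it the netflow $\ba|_U$ if $i=1$, and the netflow $\mathbf 0$ if $i>1$. Let $\widetilde f_{i,U}$ be its primitive $f$-polynomial, which is given by Corollary~\ref{cor:primitive}; we set $\widetilde f_{1,U}=0$ if $\ba(U)\ne0$. Finally, put
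\[
\gamma_{i,U}=|E(G_{i,U})|-|V(G_{i,U})|+1,\qquad Q_i=1+x_{i+1}+\cdots+x_k.
\]

\begin{Thm}\label{thm:flags}
For every directed graph $G$, every netflow vector $\ba$ and every $k\ge1$,
\[
\Phi_G(\ba;x_1,\ldots,x_k)=\sum_{\pi_1\le\cdots\le\pi_k}\ \prod_{i=1}^k\ \prod_{U\in\pi_i}Q_i^{\gamma_{i,U}}\,\widetilde f_{i,U}(x_i/Q_i).
\]
\end{Thm}

\begin{proof}
Let $H$ be valid, let $\pi$ be its partition into components, and let $H'\supseteq H$. We claim that $H'$ is valid if and only if its image in the shrunken graph $G/\pi$ is valid for the netflow $\mathbf 0$. The forward direction holds because $\ba$ sums to zero on each block of $\pi$. For the converse, lift a flow supported on the image of $H'$, and give the value $1$ to the remaining edges of $H'\setminus H$. The resulting netflow sums to zero on each block. Since $H$ is connected on each block, real values on the edges of $H$ can cancel it. Adding a small positive multiple of the resulting vector to a flow with support $H$ gives a flow with support $H'$.

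Now fix $\pi_1\le\cdots\le\pi_k$. We count the chains $H_1\subseteq\cdots\subseteq H_k$ of valid subgraphs with these component partitions, by recording the time at which each edge enters. An edge of $G$ lies in at most one $G_{i,U}$. If it lies in none, it never enters. If it lies in $G_{i,U}$, it cannot enter before time $i$. By the claim and induction on $i$, the only other condition is that the edges of $G_{i,U}$ entering at time $i$ form a connected valid spanning subgraph $R$ of $G_{i,U}$. Each of the other $\gamma_{i,U}-\beta_1(R)$ edges of $G_{i,U}$ may enter at any later time, or never.

With $H_0=\emptyset$, the exponent of $x_i$ is $|H_i\setminus H_{i-1}|-(|\pi_{i-1}|-|\pi_i|)$. Hence the pair $(i,U)$ contributes the factor $\sum_R x_i^{\beta_1(R)}Q_i^{\gamma_{i,U}-\beta_1(R)}$, as required.
\end{proof}

\section{$f$-polynomials for special graphs and netflows}\label{sec:special}

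We begin with non-negative netflows on an arbitrary acyclic graph.

\begin{Cor}\label{cor:nonneg}
Let $G$ have vertex set $[n+1]$, with edges directed from smaller to larger vertices, and let $a_1,\ldots,a_n\ge0$. Then
\[
f_G(\ba;x)=\frac1{x^n}\sum_{\{i\,:\,a_i>0\}\subseteq S\subseteq[n]}\ \prod_{i\in S}(q^{d_i}-1)\prod_{i\in[n]\setminus S}(q-q^{d_i}),\qquad d_i=d_i(S\cup\{n+1\}).
\]
\end{Cor}

\begin{proof}
For $T=\{n+1\}$, a layering consists of a single layer $S\cup\{n+1\}$.
\end{proof}

In the partition graph $G(\lambda,n)$ of \cite{MSW}, vertex $i$ has one edge to each of $n+1-\lambda_i,\ldots,n+1$. So Corollary~\ref{cor:nonneg} applies with $d_i=1+\#\{s\in S:s>n-\lambda_i\}$. This is the extension conjectured in \cite[Section 6.3]{Dugan}.

\begin{remark}\label{rem:dugan}
Let $G=K_{n+1}$ and $a_1>0$, and let $\beta_j$ be the number of $i\in[n]$ with $d_i=j$. As $S$ varies, $\beta=(\beta_1,\ldots,\beta_{|S|})$ runs over the refinements of the composition $\alpha$ that belongs to the smallest $S$. The summand is
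\[
(-1)^{n-|S|}\prod_{j=1}^{|S|}(q^j-1)(q^j-q)^{\beta_j-1}.
\]
This is the main theorem of \cite{Dugan}.\footnote{In the arXiv version of \cite{Dugan} the sign is printed as $(-1)^{\ell(\alpha)-\ell(\beta)}$; the case of $CRY_2$ shows that it should be $(-1)^{n-\ell(\beta)}$. The identity in our Theorem~\ref{thm:bijection} is printed there with $n$ and $n-1$ exchanged on the right. We use the form found in its proof and in the tables.}
\end{remark}

Next we allow a second negative entry. For $S\subseteq[N]$, let $p(S)$ and $p'(S)$ be the numbers of edges of $K_{N+2}$ that leave and enter $S\cup\{N+1\}$, respectively.

\begin{Cor}\label{cor:two}
Let $b_1,\ldots,b_N>0$ have sum $B$, let $0\le t\le B$, and let $\ba=(b_1,\ldots,b_N,-t,t-B)$. Write $b(S)=\sum_{i\in S}b_i$. Then $x\,f_{K_{N+2}}(\ba;x)$ equals
\[
q[N+1]_q!-\sum_{S\subseteq[N]}[\,|S|\,]_q!\,[N-|S|]_q!\,\Bigl(q^{p(S)}\ind{b(S)\le t}+q^{p'(S)}\ind{b(S)\ge t}-q\,\ind{b(S)=t}\Bigr).
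\]
If all $b_i=1$ and $t$ is an integer, this simplifies to
\[
[N]_q!\,\bigl(q^{t+2}[N-t]_q-[N-t+1]_q\bigr)+q\binom Nt[t]_q!\,[N-t]_q!.
\]
\end{Cor}

\begin{proof}
Take $T=\{N+1,N+2\}$. The layering with one layer has weight product $x^Nq[N+1]_q!$. Every other layering has two layers, namely some $S\cup\{N+1\}$ and its complement. They can be stacked in this order if $b(S)\le t$, stacked in the opposite order if $b(S)\ge t$, and left as two stacks if $b(S)=t$. The weight products are $x^N[\,|S|\,]_q!\,[N-|S|]_q!$ times $q^{p(S)}$, $q^{p'(S)}$ and $1$. The coefficients in Theorem~\ref{thm:main} are $-x$, $-x$ and $xq$. This proves the first formula.

For the second, the sums of $q^{p(S)}$ and $q^{p'(S)}$ over the sets with $|S|=j$ are $q^{j+1}$ and $q^{N-j}$ times the Gaussian binomial coefficient $[N]_q!/([j]_q!\,[N-j]_q!)$. Now sum over $j$.
\end{proof}

We close the section with the bijection for $CRY_n$.

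\Bijection

\begin{proof}
Call the vertices $2,\ldots,n$ of $K_{n+1}$ \emph{inner}. The faces $F$ of $CRY_n$ correspond to the unions $H$ of paths from $1$ to $n+1$, with the empty face corresponding to $H=\emptyset$. These are the subgraphs in which each inner vertex has an incoming edge if and only if it has an outgoing edge. If $\iota(H)$ is the number of isolated inner vertices, then
\[
\dim F+1=|H|+\iota(H)-(n-1),
\]
and this also holds for $H=\emptyset$.

The primitive faces $F'$ of $CRY_{n-1}$ correspond to the upper-triangular $0$-$1$ matrices $(M_{ij})_{2\le i\le j\le n}$ with no zero row or column, where $M_{ij}$ records the edge $(i-1,j)$ of $K_n$. This is Jel\'inek's correspondence with primitive Fishburn matrices \cite{Jelinek}. Here $\dim F'=\sum M_{ij}-(n-1)$.

Given $H$, let $I$ be its set of edges between inner vertices. For $2\le i<j\le n$, put $M_{ij}=\ind{(i,j)\in I}$. Put $1$ in $S$ exactly when $(1,n+1)\in H$. For each inner vertex $i$, let $s=\ind{(1,i)\in H}$ and $t=\ind{(i,n+1)\in H}$, and use the following table.
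\[
\begin{array}{l|c|c}
\text{edges of $I$ at $i$}&\text{possible values of }(s,t)&(M_{ii},\ind{i\in S})\\ \hline
\text{incoming and outgoing}&(s,t)&(s,t)\\
\text{outgoing only}&(1,t)&(1,t)\\
\text{incoming only}&(s,1)&(1,s)\\
\text{none}&(s,s)&(1,s)
\end{array}
\]
For fixed $I$, the middle column lists all the constraints on $H$. The only constraint on $M$ is that $M_{ii}=1$ in the last three cases. So each row of the table is a bijection between the available choices, and $H\mapsto(M,S)$ is a bijection.

In each row, $M_{ii}+\ind{i\in S}=s+t+\ind{i\text{ is isolated in }H}$. Hence $\sum M_{ij}+|S|=|H|+\iota(H)$, which is the claim about dimensions.
\end{proof}

\section{Recurrences and the complexity of counting faces}\label{sec:complexity}

We prove the three parts of the following theorem in turn. Hardness is meant with respect to polynomial-time Turing reductions.

\Complexity

\begin{proof}[Proof of (a)]
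Let $T$ be the set of the $r$ vertices of negative netflow. The \emph{shape} of a layering is obtained by intersecting each layer with $T$. There are at most $r!\,3^{r-1}$ shapes: list the terminals, and between consecutive ones either continue the layer, start a new layer, or start a new stack. The shape determines $\ell$ and $m$.

Fix a shape, and place the vertices in the order $n+1,n,\ldots,1$. A terminal goes to its prescribed layer. Any other vertex goes to one of the layers, or stays uncovered if it lies in $Z$. The \emph{state} of a partial placement records, for each layer, the number of vertices in it and the sum of their positive netflows. The total of these sums is known at each step, so there are at most $(n+2)^r(A+1)^{r-1}$ states per step.

In $K_{n+1}$, the number $d_v(L)$ is the number of vertices placed in $L$ before $v$. Thus $w_v$ depends only on the current state and on where $v$ goes. For each state we store the sum of the weight products of all partial placements that reach it, and we update these sums one vertex at a time. The final state tells us whether the placement is a layering. All stored polynomials have degree $O(n^2)$ and coefficients of $O(n^2)$ bits. Since $r\le n$, Theorem~\ref{thm:main} gives the stated bound.

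For chains of faces we use Theorem~\ref{thm:flags}. A component of a valid subgraph that misses $T$ has netflow zero at each vertex and no directed cycle, so it is a single vertex. Hence in a nonzero term, each block of $\pi_i$ that misses $T$ is a single vertex of $Z$, with factor $1$. For any other block $U$, the vertices of $G_{i,U}$ that contain a terminal form a terminal set. Expand $\widetilde f_{i,U}$ by Corollary~\ref{cor:primitive}. Apart from the factor $\pm(m-1)!\,x_i$, each vertex $v$ of $G_{i,U}$ then contributes $x_i^{-1}Q_i^{\operatorname{outdeg}(v)}w_v(\Lambda;0)$, evaluated at $q=1+x_i/Q_i$.

The traces on $T$ of all these partitions and layerings range over a set whose size depends only on $r$ and $k$. Once they are fixed, a term is determined by giving each non-terminal one of at most $2rk+1$ colors. The color records the first $i$, if any, at which the vertex shares a block with a terminal, that block, and its layer there, if any. A vertex of positive netflow must lie in a layer at $i=1$. All other constraints concern only the sums of $\ba$ over the color classes.

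For a vertex of $G_{i,U}$ that contains a terminal, $Q_i^{\operatorname{outdeg}(v)}w_v$ is a product of one factor per outgoing edge, and we charge each such factor to the tail of that edge in $K_{n+1}$. Up to a factor fixed by the traces, a term is then a product over $v\in[n+1]$ of factors that depend only on $v$, its color, and the numbers of later vertices of each color. The recurrence above applies with colors in place of layers. It stores Laurent polynomials of polynomial size in $k$ variables, so it runs in polynomial time.
\end{proof}

\begin{proof}[Proof of (b)]
It is $\#\mathrm P$-hard to count the subsets of given positive integers $c_1,\ldots,c_N$ that have a given sum $\theta$. Indeed, counting perfect matchings is $\#\mathrm P$-hard \cite{Valiant}, and one may give an edge $uv$ the integer $K^u+K^v$ and take $\theta=\sum_vK^v$, for $K$ larger than the number of edges.

Put $M=\sum c_i$. We may assume $0<\theta<M$. For $1\le j\le N-1$, put $b_i=c_i+M$ and $t=\theta+jM$. Then $b(S)=t$ exactly when $S$ is a solution of size $j$. Let $\nu_j$ be the number of these solutions.

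Write $f_t$ for the $f$-polynomial in Corollary~\ref{cor:two}. In the second difference below, the sets $S$ with $b(S)\ne t$ cancel:
\[
f_{t+1/2}+f_{t-1/2}-2f_t=\sum_{b(S)=t}[j]_q!\,[N-j]_q!\;\frac{q^{p(S)}+q^{p'(S)}-2q}{q-1}.
\]
We have $p(S)+p'(S)=(j+1)(N-j+1)$. So at $x=0$ the right-hand side is
\[
\nu_j\;j!\,(N-j)!\,\bigl((j+1)(N-j+1)-2\bigr),
\]
and the factor multiplying $\nu_j$ is positive. Thus three vertex counts determine $\nu_j$. Each of the three netflows has exactly two negative entries, and doubling it makes it integral without changing the $f$-vector.
\end{proof}

For part (c) we need a finite difference that isolates the layerings with $r$ layers of sum zero. For a set $P$ of pairs $(i,j)$ with $1\le i<j\le r$, put
\[
u_P=\sum_{(i,j)\in P}r^{\,r-j}(e_j-e_i)\in\ZZ^r,
\]
and let $u_P(J)$ be the sum of its coordinates in $J\subseteq[r]$. The next lemma is proved in Appendix~\ref{app}.

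\begin{Lem}\label{lem:sieve}
Let $\J$ be a family of subsets of $[r]$. Suppose that each $j\in[r]$ lies in a member $J_j\in\J$ that is a subset of every member containing $j$. Then
\[
\sum_P(-1)^{|P|}\,\ind{u_P(J)\le0\text{ for all }J\in\J}=\ind{\min J_j=j\text{ for all }j\in[r]}.
\]
\end{Lem}

\begin{Lem}\label{lem:forests}
For a connected undirected multigraph $\Gamma$, let $\tau(\Gamma)=(-1)^{|V(\Gamma)|-1}\sum_H(-1)^{|H|}$, where $H$ runs over the edge sets containing no cycle. If $\Gamma$ has no bridge, then $\tau(\Gamma)\ge1$.
\end{Lem}

\begin{proof}
This is a standard property of the Tutte polynomial at $(0,1)$. If $\Gamma$ has one vertex, then $\tau=1$. If $\Gamma$ has a bridge, toggling it shows that $\tau=0$. If $e$ is neither a loop nor a bridge, then $\tau(\Gamma)=\tau(\Gamma-e)+\tau(\Gamma/e)$. So $\tau\ge0$ always. Contraction creates no bridges, and the claim follows by induction.
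\end{proof}

The problem \emph{$r$-Bin Packing} asks whether $N$ given positive integers can be divided into $r$ bins, each with sum at most $C$. Here $r$ is regarded as a constant, so factors depending only on $r$ are ignored.

\begin{Thm}[{\cite[Theorem 1.1]{BDW}}]\label{thm:bdw}
Under the Exponential Time Hypothesis, $r$-Bin Packing has no algorithm with running time $2^{o(N)}C^{o(r)}$.
\end{Thm}

This sharpens a theorem of Jansen--Kratsch--Marx--Schlotter \cite{JKMS}, which would give (c) with $o(r/\log r)$ in place of $o(r)$.

\begin{proof}[Proof of (c)]
Take an instance $b_1,\ldots,b_N$ of $r$-Bin Packing with $r\ge2$. If $\sum b_v>rC$, there is no packing. Otherwise we add items of size $1$ until $\sum b_v=rC$, which does not change the answer. Now $N\le rC$, and a packing is a partition $(B_1,\ldots,B_r)$ of $[N]$ in which each bin has sum exactly $C$.

In $K_{N+r}$, let $T$ consist of the vertices $t_j=N+r+1-j$ for $j\in[r]$, so that there is an edge from $t_j$ to $t_i$ when $j>i$. Put $M=r^r$. Define a netflow $\ba^P$ by giving the value $Mb_v$ to $v\in[N]$ and the value $-MC+u_P(\{j\})$ to $t_j$. For all $J\subseteq[r]$ we have $|u_P(J)|\le\binom r2r^{r-2}<M$. So $\ba^P$ has exactly $r$ negative entries, $Z=\emptyset$, and $A=r^{r+1}C$. We will show that
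\begin{equation}\label{eq:delta}
\Delta(x):=\sum_P(-1)^{|P|}f_{K_{N+r}}(\ba^P;x)\quad\text{has $\Delta(0)\ne0$ exactly when a packing exists.}
\end{equation}
The number $\Delta(0)$ is obtained from $2^{\binom r2}$ vertex counts. An algorithm as in (c) would therefore decide the instance in time $g'(r)\,C^{o(r)}$, plus the time to read it, for some function $g'$. This contradicts Theorem~\ref{thm:bdw}.

To prove \eqref{eq:delta}, expand each term by Theorem~\ref{thm:main}. The summand of $\Lambda$ does not depend on $P$; only the condition of being a layering does. This condition is that $\ba^P(S)\le0$ for each initial union $S=L_1\cup\cdots\cup L_i$ of a stack, since the required equalities then follow from $\ba^P(V)=0$. With $J(S)=\{j:t_j\in S\}$, we have $\ba^P(S)=\ba^\emptyset(S)+u_P(J(S))$, and $\ba^\emptyset(S)$ is a multiple of $M$. So $\Lambda$ is a layering for $\ba^P$ exactly when it is a layering for $\ba^\emptyset$ and $u_P(J)\le0$ for all $J$ in
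\[
\J_\Lambda=\{J(S): S\text{ is an initial union with }\ba^\emptyset(S)=0\}.
\]

The members of $\J_\Lambda$ containing a given $j$ form a nonempty chain, so Lemma~\ref{lem:sieve} applies. It shows that $\Delta(x)$ is the total contribution of the layerings for $\ba^\emptyset$ with $\min J_j=j$ for all $j$. If some layer has two terminals, or some initial union has negative sum, then two indices share the same $J_j$ and this condition fails. Hence the condition says that each layer has one terminal and sum zero, and that the indices $j$ decrease along each stack. Such a layering amounts to a packing, which gives the layers $B_j\cup\{t_j\}$, together with a set partition $\rho$ of $[r]$, which gives the stacks.

Fix a packing. Let $\Gamma$ be the multigraph on $[r]$ having one edge $ij$ for each edge of $K_{N+r}$ from $B_j\cup\{t_j\}$ to $B_i\cup\{t_i\}$ with $j>i$. Let $e(\rho)$ be the number of edges of $\Gamma$ inside the blocks of $\rho$. The weight product of the layering is $x^Nq^{e(\rho)}\prod_j[\,|B_j|\,]_q!$. Expanding $q^{e(\rho)}$ as a sum over edge sets and using \eqref{eq:stirling}, we get
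\[
\frac1{x^r}\sum_\rho(-1)^{r-|\rho|}\,x^{\overline{|\rho|}}\,q^{e(\rho)}=\sum_{H\subseteq E(\Gamma)}(-1)^{r-c(H)}\,x^{\beta_1(H)}.
\]
At $x=0$ only the forests remain, so
\[
\Delta(0)=(-1)^{r-1}\sum_{\text{packings}}\tau(\Gamma)\prod_{j=1}^r|B_j|!.
\]
For $j>i$, the vertex $t_i$ receives edges from $t_j$ and from the nonempty set $B_j$. So any two vertices of $\Gamma$ are joined by at least two edges. By Lemma~\ref{lem:forests} every $\tau(\Gamma)$ is positive, which proves \eqref{eq:delta}.
\end{proof}

Part (a) uses the structure of $K_{n+1}$. For general graphs, the sum in Corollary~\ref{cor:nonneg} is already hard to evaluate.

\begin{Prop}
Computing $f_G((1,0,\ldots,0,-1);x)$ for a given acyclic graph $G$ is $\#\mathrm P$-hard.
\end{Prop}

\begin{proof}
Take a bipartite graph with parts $X$ and $Y$ of size $\nu$, and direct its edges from $X$ to $Y$. Add a source with $\kappa$ parallel edges to each vertex of $X$, and a sink with $\kappa$ parallel edges from each vertex of $Y$. A valid subgraph consists of a nonempty set $H$ of the original edges and, at each of the $v(H)$ vertices that $H$ touches, a nonempty set of the parallel edges. Hence
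\[
x\,f_G=\sum_{H\ne\emptyset}x^{|H|}\,[\kappa]_q^{\,v(H)}.
\]
Interpolating from $\kappa=1,\ldots,2\nu+1$ recovers $\sum_{H\neq\emptyset}x^{|H|}y^{v(H)}$. The coefficient of $x^\nu y^{2\nu}$ is the number of perfect matchings, which is $\#\mathrm P$-hard to compute \cite{Valiant}.
\end{proof}

\section{Final Remarks}

\subsection{Bounded netflows}
Reversing all edges and negating $\ba$ does not change the polytope. So in Theorem~\ref{thm:complexity}(a), $r$ may be replaced by the number of positive entries. Our lower bounds use netflows with large entries. We do not know whether the $f$-vector of $\F_{K_{n+1}}(\ba)$ can be computed in polynomial time for $\ba\in\{-1,0,1\}^{n+1}$ with many entries of each sign.

\subsection{Cancellation}
Like Dugan's formula, the sum in Theorem~\ref{thm:main} has terms of both signs. It would be interesting to find a formula with a comparable number of terms, each a product of polynomials in $x$ with non-negative coefficients. We know of none, even for $CRY_n$.

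\appendix
\section{Proof of Lemma~\ref{lem:sieve}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Call $P$ \emph{good} if $u_P(J)\le0$ for all $J\in\J$. Suppose that $P\ne\emptyset$ is good, and let $h$ be the largest second coordinate of a pair in $P$. The vector $u_P$ is positive at $h$ and zero beyond $h$. Since $u_P(J_h)\le0$, we must have $\min J_h<h$. So if $\min J_j=j$ for all $j$, then only $P=\emptyset$ is good, and the sum is $1$.

Otherwise, let $j$ be the largest index with $\min J_j<j$, and put $i=\min J_j$. By the first paragraph, the pairs in a good set have second coordinates at most $j$. We claim that, among the sets $P$ with this property, adding or removing the pair $(i,j)$ does not affect whether $P$ is good. This gives a sign-reversing involution on the good sets, so the sum is $0$.

Let $J\in\J$. If $j\in J$, then $i\in J_j\subseteq J$, and the pair $(i,j)$ contributes nothing to $u_P(J)$. If $j\notin J$, write $u_P(J)=u'+u''$, where $u'$ comes from the pairs with second coordinate less than $j$, and $u''$ from those with second coordinate $j$. Then $u'$ is a multiple of $r^{\,r-j+1}$, while
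\[
-r^{\,r-j+1}<-(j-1)\,r^{\,r-j}\le u''\le0.
\]
So $u_P(J)\le0$ if and only if $u'\le0$, and this condition does not involve the pair $(i,j)$. The claim follows.
\end{proof}

\end{document}
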